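\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Gg}{\mathcal{G}_g}
\newcommand{\Ggop}{\mathcal{G}_g^{\op}}
\newcommand{\TG}{\mathcal{TG}_g}
\newcommand{\TGop}{\mathcal{TG}_g^{\op}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mor}{\operatorname{Mor}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\LARGE\bf Euler tours and the contraction category of graphs}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Proudfoot and Ramos proved that the opposite of the category of graphs of fixed genus with contractions is quasi-Gr\"obner, so that its module categories are locally Noetherian. We give a short proof in which a graph is rigidified by a single walk that crosses every edge once in each direction. The proof uses no spanning trees, planar structures, or labelings, and it does not appeal to Kruskal's tree theorem, to Higman's lemma, or to the previously known case of trees.
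\end{quote}}

\section{Introduction}
This paper concerns linear invariants of graphs that can be pulled back along contractions. Write $\Gg$ for the category of connected graphs with first Betti number $g$ and contractions between them (Section~\ref{sec:graphs}). Such an invariant is then a functor from $\Ggop$ to the modules over a ring.

\subsection{Noetherianity}
Given a category $\C$ and a ring $k$, let $\Rep_k(\C)$ denote the category of functors from $\C$ to left $k$-modules. Such a functor $M$ is {\bf finitely generated} if some finite set of elements of the modules $M(x)$ lies in no proper subfunctor. One calls $\Rep_k(\C)$ {\bf locally Noetherian} if finite generation always passes to subfunctors. Sam and Snowden \cite{SS} showed that, for Noetherian $k$, this follows from a combinatorial property of $\C$, that of being quasi-Gr\"obner (Section~\ref{sec:grobner}). We give a new proof of the main theorem of Proudfoot and Ramos \cite[Theorem 1.1]{PR}, which underlies their results on graph configuration spaces and Kazhdan--Lusztig coefficients.

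\begin{theorem}\label{main}
Let $g\geq 0$. Then $\Ggop$ is quasi-Gr\"obner. Consequently, $\Rep_k(\Ggop)$ is locally Noetherian whenever $k$ is a left Noetherian ring.
\end{theorem}

\subsection{Tours}
To prove Theorem~\ref{main}, one has to choose some extra structure on graphs that removes their symmetries. Our choice is a {\bf tour}, meaning a walk that crosses every edge exactly once in each direction. There are three conditions to check, and a tour takes care of each of them.
\begin{itemize}
\item A tour lists the oriented edges in order, so contractions can be compared lexicographically. This gives property (G1).
\item A contraction onto a fixed graph cuts the tour into a fixed number of walks in the fibers, and these walks remember how the fibers are attached to each other. This reduces property (G2) to a statement about trees, which we prove by splitting a tree into two pieces at one edge.
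\item {\em Every} contraction takes tours to tours. This gives property (F) at once.
\end{itemize}
Our proof that $\Ggop$ is quasi-Gr\"obner quotes nothing but the infinite Ramsey theorem. As in \cite{PR}, local Noetherianity then follows from the theorem of Sam and Snowden.

\subsection{Relationship to earlier work}
We compare our argument with the existing ones and record the ideas that we have borrowed.
\begin{itemize}
\item
The proof in \cite{PR} equips a graph with a spanning tree, a root, a planar structure on the tree, and an ordering and orientation of the remaining edges. Property (G1) is imported from Barter's work on trees \cite{Barter}, through an equivalence between contractions and order embeddings \cite[Proposition 2.4]{PR-trees}. Property (G2) is reduced by two successive labelings \cite[Corollary 3.7 and Lemma 3.8]{PR} to a labeled planar version of Kruskal's theorem \cite[Theorem 3.6]{PR}, which is obtained by adapting earlier proofs that use Higman's lemma. Since a contraction need not respect the spanning tree, property (F) calls for auxiliary graphs with up to $g$ additional edges \cite[Lemma 3.11]{PR}. None of these steps is needed here. The extensions to minor morphisms in bounded genus by Miyata and Ramos \cite{MR}, and to edge-labeled graphs by Matherne, Ramos, and Tymoczko \cite{MRT}, both build on that proof.

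\item
We keep the framework of \cite{SS} and the minimal bad sequence method of Nash-Williams \cite{NW}, which we carry out in full in Proposition~\ref{trees}. A tour of a tree is the depth-first walk around a planar rooted tree. Barter uses this walk to construct his term order, and our proof of property (F) is the one that he gives for trees \cite[Section 4]{Barter}; tours make it available in every genus. For a single walk, the splitting in Lemma~\ref{split} is the familiar first-return decomposition of a Dyck word. Lexicographic proofs of (G1) are standard \cite{SS,MRT}. Burkin treats related operadic categories using Barter's theorem, and in a special case he compares morphisms one fiber at a time, as we do \cite[proof of Theorem 3.8]{Burkin}.

\item
Ai and Shi recently found a criterion for local Noetherianity that dispenses with property (G1) \cite[Theorem 1.7]{AS}. Its hypothesis is a well-quasi-ordering theorem for colored objects, which for graph minors they take from Robertson and Seymour. The criterion therefore leaves the well-quasi-ordering to be proved, and it does not yield the quasi-Gr\"obner property.
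\end{itemize}

\section{Graph categories}
This section describes $\Gg$ combinatorially and introduces the one auxiliary category that we need.

\subsection{Graphs}\label{sec:graphs}
All graphs are finite, non-empty, and connected, with loops and multiple edges allowed. Every edge, including a loop, has two orientations, called {\bf arcs}. An arc $a$ has a {\bf tail}, a {\bf head}, and a {\bf reverse} $\bar a\neq a$. The {\bf genus} of a graph is its first Betti number, so that trees have genus $0$.

A {\bf contraction} $\varphi:G'\to G$ is a map that sends vertices to vertices and arcs to arcs or vertices, subject to the following conditions.
\begin{itemize}
\item It respects tails, heads, and reverses, where a vertex counts as its own tail, head, and reverse.
\item Each arc of $G$ has exactly one preimage, called its {\bf lift}.
\item The preimage of each vertex $v$ of $G$ is a tree, called the {\bf fiber} over $v$.
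\end{itemize}
Graphs of genus $g$ and contractions form the category $\Gg$. In \cite[Section 2.1]{PR}, a contraction is a homotopy class of cellular maps; recording its effect on vertices and arcs gives the description above.

\begin{lemma}\label{glue}
Let $\varphi':G'\to G$ and $\varphi'':G''\to G$ be contractions, and write $a'$ and $a''$ for the respective lifts of an arc $a$ of $G$.
\begin{enumerate}
\item[(1)] If $G'=G''$ and $a'=a''$ for all $a$, then $\varphi'=\varphi''$.
\item[(2)] For each vertex $v$ of $G$, let $\psi_v$ be a contraction from the fiber of $\varphi''$ over $v$ to the fiber of $\varphi'$ over $v$. If these maps take the head of $a''$ to the head of $a'$ for all $a$, then they extend to a contraction $\psi:G''\to G'$ with $\varphi'\circ\psi=\varphi''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear if $G$ has no edges. Otherwise every vertex $v$ of $G$ is the head of some arc $a$. After the lifted edges are deleted from $G'$, the fiber over $v$ is the component that contains the head of $a'$. Thus the lifts determine the fibers.

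For (2), put $\psi(a''):=a'$. Lifting commutes with reversal, so $\psi$ respects reverses. It respects heads by hypothesis, and therefore tails. Every arc of $G'$ has one preimage, and the fibers of $\psi$ are those of the maps $\psi_v$.
\end{proof}

\subsection{Toured graphs}
A {\bf walk} consists of a starting vertex and a possibly empty word of arcs, such that the tail of the first arc is the starting vertex and the tail of each later arc is the head of its predecessor. The image of a walk under a contraction is obtained by mapping the starting vertex and the arcs, and omitting those arcs that become vertices. This is again a walk, and taking images is compatible with composition.

For $m\geq 1$, an {\bf \boldmath{$m$}-tour} of a graph is an ordered $m$-tuple of walks that together use every arc exactly once. Because each arc has exactly one lift,
\begin{equation}\label{push}
\text{the image of an $m$-tour under any contraction is an $m$-tour.}
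\end{equation}
An {\bf \boldmath{$m$}-toured graph} is a graph with a chosen $m$-tour, and a contraction of $m$-toured graphs is required to take the $t^{\text{th}}$ walk to the $t^{\text{th}}$ walk for every $t$. When $m=1$, we speak simply of tours and toured graphs. Let $\TG$ be the category of toured graphs of genus $g$ and their contractions.

\section{Local Noetherianity}
We now recall the conditions of Sam and Snowden and verify them.

\subsection{Gr\"obner categories}\label{sec:grobner}
A sequence $x_1,x_2,\ldots$ in a quasi-ordered set is {\bf bad} if $x_i\not\leq x_j$ whenever $i<j$. A set with no bad sequence is {\bf well-quasi-ordered}. The following fact is classical.

\begin{lemma}\label{product}
A finite product of well-quasi-ordered sets is well-quasi-ordered.
\end{lemma}

\begin{proof}
Given a bad sequence in the product, color each pair $i<j$ by a coordinate in which $x_i\leq x_j$ fails. Ramsey's theorem provides an infinite set of indices whose pairs all have the same color, and hence a bad sequence in one factor.
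\end{proof}

For an object $x$ of an essentially small category $\C$, write $\C_x$ for the set of morphisms with source $x$, taken up to composition with isomorphisms of the target. Put $f\leq f'$ if $f'=h\circ f$ for some $h$. Following \cite[Section 1.1]{SS}, a category in which every endomorphism is an identity is called {\bf Gr\"obner} if these two conditions hold for every $x$:
\begin{itemize}
\item[\bf(G1)] There is a well-order $\prec$ on $\C_x$ such that $f\prec f'$ implies $h\circ f\prec h\circ f'$, for all $f,f':x\to y$ and $h:y\to z$.
\item[\bf(G2)] The set $\C_x$ is well-quasi-ordered by $\leq$.
\end{itemize}
A functor $\Phi:\C'\to\C$ has property {\bf (F)} if each object $x$ of $\C$ admits finitely many morphisms $f_i:x\to\Phi(y_i)$ such that every morphism $x\to\Phi(y)$ has the form $\Phi(h)\circ f_i$ for some $i$ and some $h:y_i\to y$. A category is {\bf quasi-Gr\"obner} if it receives an essentially surjective functor with property (F) from a Gr\"obner category.

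\begin{theorem}\label{SS}{\em \cite[Theorem 1.1.3]{SS}}
For a quasi-Gr\"obner category $\C$ and a left Noetherian ring $k$, the category $\Rep_k(\C)$ is locally Noetherian.
\end{theorem}

\subsection{Toured graphs give a Gr\"obner category}
Fix a toured graph $x=(G,\gamma)$ of genus $g$, and write $\gamma=a_1\cdots a_n$. Let $v_0$ be the starting vertex of $\gamma$, and let $v_t$ be the head of $a_t$. A morphism out of $x$ in $\TGop$ is a contraction $\varphi':(G',\gamma')\to(G,\gamma)$. Since $\gamma$ is the image of $\gamma'$, we have
\begin{equation}\label{cut}
\gamma'=\omega'_0\,a'_1\,\omega'_1\,a'_2\cdots a'_n\,\omega'_n,
\end{equation}
where $a'_t$ is the lift of $a_t$ and $\omega'_t$ is a walk in the fiber over $v_t$. Here $\omega'_0$ starts where $\gamma'$ does, and $\omega'_t$ starts at the head of $a'_t$ for $t\geq 1$. We use the positions of the lifts to prove (G1), and the walks between them to prove (G2).

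\begin{example}
Let $G'$ have two vertices $u,w$ and three edges, with arcs $a,b,c$ from $u$ to $w$, and let $\gamma'=a\,\bar b\,c\,\bar a\,b\,\bar c$. Contracting $c$ gives a graph with two loops and the tour $a\,\bar b\,\bar a\,b$. The lifts occupy positions $1,2,4,5$. The only fiber is the edge $c$, and the five walks in it are $(u,w,c,u,\bar c)$, where a vertex stands for the empty walk at that vertex.
\end{example}

\begin{proposition}\label{G1}
Every endomorphism in $\TGop$ is an identity, and $\TGop$ has property (G1).
\end{proposition}

\begin{proof}
Let $p(\varphi')$ be the increasing $n$-tuple of positions of $a'_1,\ldots,a'_n$ in $\gamma'$. By Lemma~\ref{glue}(1), this tuple determines $\varphi'$ among contractions from $(G',\gamma')$ to $x$. An endomorphism of $x$ must have the tuple $(1,\ldots,n)$, so it is the identity.

Choose representatives $y_1,y_2,\ldots$ for the isomorphism classes of objects of $\TG$. They have no nontrivial automorphisms, so $(\TGop)_x$ is the disjoint union of the finite sets $\Mor_{\TG}(y_i,x)$. We well-order it first by $i$ and then lexicographically by $p$. If $\psi$ is a morphism of $\TG$ with target $(G',\gamma')$, then $p(\varphi'\circ\psi)$ is obtained by applying the strictly increasing function $j\mapsto p(\psi)_j$ to each entry of $p(\varphi')$. This preserves strict lexicographic inequalities.
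\end{proof}

For (G2), we first study trees. Fix $m\geq 1$. Given $m$-toured trees $T$ and $T'$, write $T\leq T'$ if there is a contraction of $m$-toured trees from $T'$ to $T$.

\begin{lemma}\label{split}
To each $m$-toured tree $T$ with at least one edge, one can assign two $m$-toured trees $A,B\leq T$ with fewer edges than $T$, and a {\bf type} in a finite set depending only on $m$, with the following property. If $T$ and $T'$ have the same type and their pieces satisfy $A\leq A'$ and $B\leq B'$, then $T\leq T'$.
\end{lemma}

\begin{proof}
Let $(\omega_1,\ldots,\omega_m)$ be the $m$-tour of $T$. Choose a non-empty walk $\omega_r$, let $e$ be its first arc, and let $\omega_s$ be the walk that contains $\bar e$ (possibly $s=r$). Deleting the edge underlying $e$ leaves a tree $A$ containing the tail of $e$ and a tree $B$ containing its head. Define the type of $T$ to be $(r,s,I)$, where $I\subseteq\{1,\ldots,m\}$ is the set of $t$ for which $\omega_t$ starts in $A$.

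Collapsing everything outside $A$ to the tail of $e$ is a contraction $T\to A$, and collapsing everything outside $B$ to the head of $e$ is a contraction $T\to B$. Let $\alpha_t$ and $\beta_t$ be the respective images of $\omega_t$. By \eqref{push}, these walks make $A$ and $B$ into $m$-toured trees with $A,B\leq T$.

The only arc leading from $A$ to $B$ is $e$, and nothing precedes it in its walk. Apart from this initial step, then, a walk can pass from $B$ to $A$ but never from $A$ to $B$. Hence, as words of arcs,
\begin{equation}\label{word}
\omega_t=[e]\;\beta_t\;[\bar e]\;\alpha_t,
\end{equation}
where $e$ is present exactly when $t=r$ and $\bar e$ is present exactly when $t=s$. The starting vertex of $\omega_t$ is that of $\alpha_t$ if $t\in I$, and that of $\beta_t$ otherwise.

Now let $T'$ have the same type, and let $A'\to A$ and $B'\to B$ be contractions of $m$-toured trees. The tail and head of $e$ are the starting vertices of $\alpha_r$ and $\beta_r$, and likewise for $e'$, so these contractions take the tail and head of $e'$ to those of $e$. By Lemma~\ref{glue}(2), with $G$ a single edge, they extend to a contraction $T'\to T$ that sends $e'$ to $e$. The image of $\omega'_t$ has the same arcs as $\omega_t$, in the same order, by \eqref{word}. It has the same starting vertex because $I'=I$. Thus $T\leq T'$.
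\end{proof}

\begin{proposition}\label{trees}
For each $m\geq 1$, the $m$-toured trees are well-quasi-ordered.
\end{proposition}

\begin{proof}
Suppose not. Choose $T_1,T_2,\ldots$ successively, taking $T_i$ to have as few edges as possible subject to the condition that $T_1,\ldots,T_i$ begins some bad sequence. The resulting sequence is bad. The one-vertex tree lies below every $m$-toured tree, so each $T_i$ has an edge. Let $A_i$ and $B_i$ be its pieces from Lemma~\ref{split}.

We claim that $X:=\{A_1,B_1,A_2,B_2,\ldots\}$ is well-quasi-ordered. If not, take a bad sequence $S_1,S_2,\ldots$ with $S_j\in\{A_{i_j},B_{i_j}\}$. After discarding finitely many initial terms, we may assume that $i_1\leq i_j$ for all $j$. Then
$$T_1,\ldots,T_{i_1-1},S_1,S_2,\ldots$$
is bad, because $T_i\leq S_j$ with $i<i_1$ would give $T_i\leq T_{i_j}$ with $i<i_j$. As $S_1$ has fewer edges than $T_{i_1}$, this contradicts the choice of $T_{i_1}$ and proves the claim.

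Now apply Lemma~\ref{product} to the product of $X$, $X$, and the finite set of types, the last ordered by equality. We obtain $i<j$ such that $A_i\leq A_j$, $B_i\leq B_j$, and $T_i$ and $T_j$ have the same type. Lemma~\ref{split} gives $T_i\leq T_j$, a contradiction.
\end{proof}

\begin{proposition}\label{G2}
The category $\TGop$ has property (G2).
\end{proposition}

\begin{proof}
For each vertex $v$ of $G$, let $m_v\geq 1$ be the number of $t\in\{0,\ldots,n\}$ with $v_t=v$. This number depends only on $x$. Given a contraction $\varphi':(G',\gamma')\to x$, the walks $\omega'_t$ in \eqref{cut} with $v_t=v$, listed in order, make the fiber $T'_v$ over $v$ into an $m_v$-toured tree.

By Proposition~\ref{trees} and Lemma~\ref{product}, any infinite sequence in $(\TGop)_x$ contains a term $\varphi':(G',\gamma')\to x$ and a later term $\varphi'':(G'',\gamma'')\to x$ with $T'_v\leq T''_v$ for all $v$. That is, there are contractions $\psi_v:T''_v\to T'_v$ that take $\omega''_t$ to $\omega'_t$ for every $t$. Comparing starting vertices, we see that they take the head of $a''_t$ to the head of $a'_t$. Every arc of $G$ is one of the $a_t$, so Lemma~\ref{glue}(2) extends the $\psi_v$ to a contraction $\psi:G''\to G'$ with $\varphi'\circ\psi=\varphi''$. By \eqref{cut}, $\psi$ takes $\gamma''$ to $\gamma'$. Hence $\varphi'\leq\varphi''$, and the sequence is not bad.
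\end{proof}

\subsection{Forgetting the tour has property (F)}

\begin{lemma}\label{F}
Let $\Phi:\TGop\to\Ggop$ be the functor that forgets the tour. Then $\Phi$ is surjective on objects and has property (F).
\end{lemma}

\begin{proof}
That every graph $G$ has a tour is a classical form of Euler's theorem. To see it, take a longest walk that uses no arc twice and uses $\bar a$ whenever it uses $a$. If it missed an edge, then by connectedness it would miss an arc $a$ whose tail it visits, and inserting $a\bar a$ there would lengthen it.

For property (F), let $y_1,\ldots,y_r$ be the finitely many toured graphs with underlying graph $G$, and let each $f_i$ be the identity of $G$. Suppose that $(G',\gamma')$ is a toured graph and $\varphi:G'\to G$ is a contraction. By \eqref{push}, the image of $\gamma'$ is a tour of $G$. Thus $\varphi$ is itself a contraction of toured graphs from $(G',\gamma')$ to some $y_i$, as required.
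\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{G1} and~\ref{G2} say that $\TGop$ is Gr\"obner, so Lemma~\ref{F} shows that $\Ggop$ is quasi-Gr\"obner. Theorem~\ref{SS} gives the second assertion.
\end{proof}

\begin{remark}
Suppose that edges carry labels from a fixed finite set, and that contractions must preserve the labels of uncontracted edges. If we include the label of $e$ in the type in Lemma~\ref{split}, the rest of the argument is unchanged. Thus Theorem~\ref{main} also holds for edge-labeled graphs; compare \cite[Theorem 1.1]{MRT}.
\end{remark}

\end{document}
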